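\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\def\re{\mathbb R}
\def\h{\mathbb H}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{A Strong Halfspace Theorem for Mean Curvature\\
$H=\frac12$ Surfaces in $\h^2\times\re$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em We consider two proper $H=\frac12$ surfaces in $\h^2\times\re$, one lying in the mean convex side of the other. We prove that they are two horocylinders, or an entire graph and a vertical translate of it, in each of the following cases: one of them has graphical ends; the outer one is parabolic with bounded curvature; its mean convex side has volume growth of order less than four. We also classify the complete stable $H=\frac12$ surfaces with area growth of order less than four.}
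\end{abstract}

\section{Introduction}

D. Hoffman and W. Meeks \cite{HM} proved two halfspace theorems in $\re^3$. The first compares a minimal surface with a plane. The second, the strong one, compares two unknown surfaces: disjoint properly immersed minimal surfaces are parallel planes.

For surfaces of constant mean curvature $H=\frac12$ in $\h^2\times\re$, several theorems of the first kind are known. B. Nelli and R. Sa Earp \cite{NS} showed that a properly immersed $H=\frac12$ surface in the mean convex side of the rotational entire graph is itself a rotational entire graph. S. Cartier and L. Hauswirth \cite{CH} treated a family of deformations of that graph, and L. Mazet \cite{M2} treated all entire graphs. Horocylinders were treated by L. Hauswirth, H. Rosenberg and J. Spruck \cite{HRS}.

A theorem of the second kind is conjectured in \cite{NS}: the mean convex side of a properly embedded $H=\frac12$ surface should contain no other such surface. Horocylinders and all entire graphs must of course be excepted. We prove this under any one of four hypotheses, each involving only one of the two surfaces.

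Surfaces are connected and have no boundary. We denote by $\nu$ the vertical component of the unit normal, by $t$ the height, by $\rho$ the distance to the origin in $\h^2$, and by $B_R$ the ball of radius $R$ about the origin of $\h^2\times\re$. A surface has {\em graphical ends} if, outside a compact set, it is a finite union of vertical graphs over the exterior of a disk.

\begin{theo}\label{main}
Let $\Sigma_1$ be a properly embedded $H=\frac12$ surface in $\h^2\times\re$, and let $M$ be its open mean convex side. Let $\Sigma_2$ be an $H=\frac12$ surface properly immersed in $\h^2\times\re$ and contained in $M$. Assume one of the following.
\begin{itemize}
\item[(a)] $\Sigma_1$ or $\Sigma_2$ has graphical ends.
\item[(b)] $\int_{\Sigma_i\cap B_R}\nu^2=O(R^2)$ for $i=1$ or for $i=2$.
\item[(c)] $\Sigma_1$ is parabolic and has bounded second fundamental form.
\item[(d)] $\Vol(M\cap B_R)=O(R^\kappa)$ for some $\kappa<4$.
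\end{itemize}
Then either $\Sigma_1$ and $\Sigma_2$ are equidistant horocylinders, or $\Sigma_1$ is an entire graph and $\Sigma_2$ is a vertical translate of $\Sigma_1$.
\end{theo}

When $\Sigma_1$ is an entire graph, (a) is Mazet's theorem for the mean convex side in $\h^2\times\re$, which contains the theorem of \cite{NS}. But (a) allows any genus and any asymptotic behavior of the ends, and (d) places no restriction on topology or curvature. In particular, the location of a surface can be enough.

\begin{coro}\label{location}
Let $\Sigma_1$ be a properly embedded $H=\frac12$ surface contained in $\{\rho\le\lambda\ln(1+|t|)+C\}$, where $0\le\lambda<3$ and $C>0$. If $\Sigma_1$ is not an entire graph, its mean convex side contains no properly immersed $H=\frac12$ surface.
\end{coro}

The rotational surfaces lie in such a region, with $\lambda=2$.

The general theorem of \cite{M1} also concerns parabolic surfaces. It requires an inequality for the mean curvature of the equidistant surfaces, which (c) does not. The halfspace theorem of \cite{HMR} answers a different question, about embedded surfaces of finite topology above a horizontal slice.

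Case (d) depends on our second result.

\begin{theo}\label{stable}
Let $\Sigma$ be a complete stable $H=\frac12$ surface immersed in $\h^2\times\re$. If its intrinsic balls about some point have area $O(R^\kappa)$ with $\kappa<4$, then $\Sigma$ is a horocylinder or an entire graph.
\end{theo}

Such a classification was known for parabolic surfaces \cite{MPR} and for $\nu\in L^2$ \cite{E,MN}. Recently J. M. Manzano \cite{Ma} showed that quadratic area growth leaves only horocylinders. Entire graphs have at most cubic area growth \cite{DH,MN}. So our hypothesis, unlike these, holds for every surface in the conclusion.

The proofs in \cite{NS,M2} move a barrier until it touches the second surface. Instead, we integrate a flux inequality, in the spirit of P. Collin and R. Krust \cite{CK}, over the vertical segments joining $\Sigma_1$ to $\Sigma_2$. The main point is that the folds of the two surfaces contribute with a favorable sign. We use the following known facts.

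\medskip\noindent
{\bf Maximum Principle.} {\em Suppose an $H=\frac12$ surface $S_2$ touches an $H=\frac12$ surface $S_1$ from the side to which the mean curvature vector of $S_1$ points. Then they coincide near the contact point.}

\medskip\noindent
{\bf Horocylinder Theorem} (\cite{HRS}, and \cite{M1} for immersions). {\em Let $\Sigma$ be a properly immersed $H=\frac12$ surface disjoint from a horocylinder $\mathcal C$. Assume that $\Sigma$ lies in the mean convex side of $\mathcal C$, or that $\Sigma$ is embedded and $\mathcal C$ lies in its mean convex side. Then $\Sigma$ is a horocylinder equidistant from $\mathcal C$.}

\medskip\noindent
{\bf Multigraph Theorem} (\cite{HRS}). {\em A complete $H=\frac12$ surface on which $\nu$ never vanishes is an entire graph.}

\medskip
We do not prove the conjecture of \cite{NS} in full: whether Theorem \ref{main} holds without (a)--(d) remains open. Our proof shows that a counterexample would produce a properly embedded stable $H=\frac12$ surface whose area growth is not $O(R^\kappa)$ for any $\kappa<4$.

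\section{Vertically Parabolic Surfaces}

Let $\pi$ be the projection onto $\h^2$, and write $\Sigma+s$ for the vertical translate of $\Sigma$ by $s$. We orient an $H=\frac12$ surface $\Sigma$ by the unit normal $N$ in the direction of its mean curvature vector, so the shape operator $A$ has trace $1$. A smooth function $f$ on $\h^2\times\re$ satisfies
\begin{equation}\label{laplace}
\Delta_\Sigma f={\rm tr}_\Sigma\overline\nabla^2f+\la\overline\nabla f,N\ra .
\end{equation}
On $\Sigma$, with $P=|A|^2+\nu^2-1$, one has
\begin{equation}\label{structure}
|\nabla t|^2=1-\nu^2,\qquad \Delta t=\nu,\qquad \nabla\nu=-A\nabla t,\qquad \Delta\nu+P\nu=0 .
\end{equation}
The surface is {\em stable} if $\int Pf^2\le\int|\nabla f|^2$ for all compactly supported $f$. A complete surface with $\nu\equiv0$ is a horocylinder.

A properly immersed $H=\frac12$ surface is locally a finite union of embedded real analytic disks, which we call {\em sheets}. When comparing positions we identify a surface with its image, and count coinciding sheets once.

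For a function $u$ on a domain of $\h^2$, set
$$W_u=\sqrt{1+|\nabla u|^2},\qquad X_u=\frac{\nabla u}{W_u},\qquad N_u=\Big(-X_u,\frac1{W_u}\Big).$$
If the graph of $u$ has $H=\frac12$, then $\diver X_u=\pm1$, with the plus sign when the mean curvature vector points up. If $dx$ is the area element of $\h^2$, then $\nu^2\,d{\rm Area}=dx/W_u$ on the graph.

We also need a result of W. Meeks and G. Tinaglia \cite[Theorem 3.5]{MT}.

\medskip\noindent
{\bf Collar Theorem.} {\em Let $E\subset\h^2\times\re$ be a closed smooth domain whose boundary has $H=\frac12$ for the inward normal, and $|A|\le A_0$. There is $\tau\in(0,1)$, depending only on $A_0$, such that the inward normal exponential map embeds $\partial E\times[0,\tau]$ in $E$.}

\medskip
Since $|A|\le A_0$, we may take $\tau$ so small that this map distorts lengths by a factor of at most $2$.

From now on $\Sigma_1$, $\Sigma_2$ and $M$ are as in the first two sentences of Theorem \ref{main}.

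\begin{defi}\label{vp}
The surface $\Sigma_i$ is vertically parabolic if there are a constant $\Lambda>0$ and compactly supported Lipschitz functions $\varphi_j:\Sigma_i\to[0,1]$ such that:
\begin{itemize}
\item[(i)] on each compact set, $\varphi_j=1$ for $j$ large;
\item[(ii)] $|\nabla\varphi_j|\le\Lambda$, and $|\varphi_j(p)-\varphi_j(q)|\le\Lambda|t(p)-t(q)|$ whenever $p,q\in\Sigma_i$ are joined by a vertical segment in $\overline M$;
\item[(iii)] $\int_{\Sigma_i}\nu^2|\nabla\varphi_j|^2\to0$.
\end{itemize}
\end{defi}

The weight $\nu^2$ comes from the linearized graph equation, which is also central in \cite{M2}; compare \cite{DMR}.

\begin{prop}\label{examples}
A surface $\Sigma_i$ satisfying (a), (b) or (c) is vertically parabolic.
\end{prop}

{\bf Proof.} Let $\chi(s)=\min\{1,(2-s)^+\}$.

(a) Take $\varphi_j=\chi(\rho/j)$. Only (iii) needs proof. On an end which is the graph of $u$, with $\diver X_u=\pm1$, the divergence theorem gives
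$$\int_{\{\rho=s\}}\big(1\mp\la X_u,\partial_\rho\ra\big)=2\pi(\sinh s-\cosh s)+{\rm const}\le C ,$$
the integral being over a circle of $\h^2$. On the graph,
$$|\nabla\rho|^2=1-\la X_u,\partial_\rho\ra^2\le2\big(1\mp\la X_u,\partial_\rho\ra\big).$$
As $\nu^2\,d{\rm Area}\le dx$, this end contributes at most $2C/j$ to the integral in (iii).

(b) Take $\varphi_j=\chi(\ln r/\ln j)$, where $r$ is the ambient distance to the origin. Summing over dyadic shells gives $\int\nu^2|\nabla\varphi_j|^2\le C/\ln j$.

(c) A noncompact parabolic surface has an Evans potential \cite{Na}: a harmonic function $r\ge0$ outside a disk, zero on the boundary of the disk and tending to infinity at infinity. Take $\varphi_j=\chi(r/j)$, with $r=0$ on the disk. The flux of $r$ through its level sets is constant, so $\int|\nabla\varphi_j|^2=C/j$. The Gauss curvature is bounded, so the gradient estimate of \cite{CY} gives $|\nabla r|\le Cr$ outside a compact set. Hence $|\nabla\varphi_j|$ is uniformly bounded.

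Let $p,q$ be joined by a vertical segment of length $\ell$ in $\overline M$. If $\ell<\tau$, the segment lies in the collar and projects to a path in $\Sigma_1$ of length at most $2\ell$. If $\ell\ge\tau$, then $|\varphi_j(p)-\varphi_j(q)|\le1\le\ell/\tau$. This proves (ii). \qed

\section{Vertical Strong Halfspace Theorem}

\begin{theo}\label{vertical}
If $\Sigma_1$ or $\Sigma_2$ is vertically parabolic, the conclusion of Theorem \ref{main} holds.
\end{theo}

By the Horocylinder Theorem we may assume, throughout this section, that neither surface is a horocylinder.

Call a point of $\Sigma_1\cup\Sigma_2$ {\em regular} if it lies on only one sheet and $\nu\ne0$ there. Call a vertical line {\em generic} if it meets $\Sigma_1\cup\Sigma_2$ only at regular points. By analyticity, almost every vertical line is generic.

A {\em gap} is a vertical segment going up from a regular point of $\Sigma_1$ to a regular point of $\Sigma_2$, whose interior misses both surfaces. The gaps form a (possibly disconnected) surface $\mathcal G$, which $\pi$ identifies locally with $\h^2$. The heights of the lower and upper endpoints are smooth functions $u<w$ on $\mathcal G$. A gap lies in $\overline M$, so the mean curvature vector of $\Sigma_1$ points up at its lower endpoint. Therefore
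\begin{equation}\label{div}
\diver(X_w-X_u)\le0\quad\text{on }\mathcal G .
\end{equation}

Suppose $\mathcal G\ne\emptyset$, and let $d_0=\inf_{\mathcal G}(w-u)$. Let $\varphi$ be one of the functions of Definition \ref{vp} on $\Sigma_i$, and put $\varepsilon=1/(2\Lambda)$. For any vertical segment $\sigma\subset\overline M$ going up from $\Sigma_1$ to $\Sigma_2$, define
$$\eta(\sigma)=\big(d_0+\varepsilon\varphi-{\rm length}(\sigma)\big)^+,$$
where $\varphi$ is evaluated at the endpoint on $\Sigma_i$. By (ii),
\begin{equation}\label{mono}
\sigma^*\subset\sigma\quad\Longrightarrow\quad\eta(\sigma^*)\ge\eta(\sigma).
\end{equation}

\begin{lemm}\label{flux}
$\displaystyle\int_{\mathcal G}\la\nabla\eta,X_w-X_u\ra\,dx\ge0$.
\end{lemm}

{\bf Proof.} A gap with $\eta>0$ has an endpoint in the support of $\varphi$ and length less than $d_0+\varepsilon$. So all such gaps lie in a compact subset of the interior of a box $D\times[-L,L]$, where $D$ is a closed disk.

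{\em Decomposition.} The part $Z$ of $\Sigma_1\cup\Sigma_2$ in the box is a compact semianalytic set. By analytic cell decomposition \cite{DM}, $D$ is a finite union of points, analytic arcs of finite length and open cells, with the following properties. Over each open cell, $Z$ is a finite union of disjoint analytic graphs made of regular points. Over each arc $e$, it is a finite union of disjoint analytic curves which are graphs over $e$. There is no vertical strip, since $\nu\not\equiv0$.

Take local coordinates $(s,y)$ on $\h^2$ with $e=\{y=0\}$, and let $t=t_0(s)$ be one of these curves. After discarding finitely many points of $e$, each sheet which meets the curve contains it locally, and $y$ vanishes on that sheet to constant order along the curve. Thus the sheet is either a smooth vertical graph, or has an equation
$$y=(t-t_0(s))^m\,g(s,t),\qquad m\ge2,\quad g\ne0 .$$
The curve cuts the sheet into two {\em half-sheets}. Each is a graph over one side of $e$, and its field $X$ extends continuously to $e$.

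Fix a point of $e$ and a side of $e$, called the first side. Let $n$ be the unit normal to $e$ pointing to the second side. A sheet with vertical tangent plane has one rising half ($t>t_0$) and one descending half. Over the first side, a rising half has limit $X=-n$ and a descending half has limit $X=n$. Over the second side the signs are reversed. For a point $z\in Z$ over the chosen point, we get two facts.
\begin{itemize}
\item[(F1)] The highest half-sheet issuing from $z$ over the first side either has $X=-n$, or continues over the second side with the same limit of $X$. The lowest one either has $X=n$, or continues in the same way. The same holds with the sides exchanged and $n$ replaced by $-n$.
\item[(F2)] Among the half-sheets issuing from $z$ over the second side, a higher one has a larger or equal value of $\la X,n\ra$.
\end{itemize}
For (F1), the case of a smooth graph is clear. If the highest half-sheet is a descending half, the rising half of its sheet must lie over the other side, where it has the same $X$. The lowest one is treated likewise. For (F2), the graphs agree along $e$, so their tangential derivatives are equal and their normal derivatives are ordered in $[-\infty,\infty]$.

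{\em Integration by parts.} Over an open cell, the gaps are given by pairs of consecutive graphs $u<w$, with $u$ in $\Sigma_1$ and $w$ in $\Sigma_2$. The field $\eta(X_w-X_u)$ is bounded and locally Lipschitz, and it is continuous up to the boundary except at finitely many points. Its divergence is integrable, because $|\nabla\eta|\le2(W_u+W_w)$ and $Z$ has finite area. Apply the divergence theorem and (\ref{div}), and sum over all cells and pairs. The integral in the statement is then at least the integral, along the arcs, of the sum of the boundary terms. A gap over the first side has the term
$$\eta\,\la X_w-X_u,n\ra ,$$
and a gap over the second side has this term with $-n$ in place of $n$. We show that the sum of these terms is nonnegative at the chosen point.

{\em Matching.} Suppose that a gap $(u,w)$, say over the first side, has a negative term. Let $[p,q]$ be its limit segment. Then $X_u\ne-n$ and $X_w\ne n$. Over the first side, $u$ is the highest half-sheet from $p$ and $w$ is the lowest from $q$. By (F1), they continue over the second side as graphs $\tilde u<\tilde w$ with the same limits of $X$. Since $\tilde u$ is in $\Sigma_1$ and $\tilde w$ is in $\Sigma_2$, there is a gap $(u^*,w^*)$ over the second side with
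$$\tilde u\le u^*<w^*\le\tilde w .$$
Let $[p^*,q^*]\subset[p,q]$ be its limit segment. We claim that
\begin{equation}\label{match}
\la X_{u^*},n\ra\ge\la X_u,n\ra,\qquad \la X_{w^*},n\ra\le\la X_w,n\ra .
\end{equation}
If $p^*=p$, the first inequality is (F2). Otherwise $p^*$ is interior to $[p,q]$, so no half-sheet issues from $p^*$ over the first side. As $u^*$ is the highest one from $p^*$ over the second side, (F1) gives $X_{u^*}=n$, and the inequality again holds. Similarly, either $q^*=q$ and (F2) applies, or $X_{w^*}=-n$. This proves (\ref{match}).

By (\ref{match}) and (\ref{mono}), the term of $(u^*,w^*)$ is at least the absolute value of the term of $(u,w)$. Limit segments have positive length, since $\Sigma_1\cap\Sigma_2=\emptyset$, and those of different gaps over the same side have disjoint interiors. Hence different negative terms are matched with different positive terms, and the sum is nonnegative. \qed

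The next lemma deals with the case in which there are no gaps.

\begin{lemm}\label{cylinder}
If $\pi(\Sigma_2)\times\re\subset M$, then $\pi(\Sigma_2)$ is contained in a horodisk.
\end{lemm}

{\bf Proof.} Put $h=\sqrt{1+t^2}$. By (\ref{laplace}), $\Delta\cosh\rho\ge e^{-\rho}$ and $\Delta h\le2$ on $\Sigma_2$. If $\rho$ were bounded on $\Sigma_2$, then for small $\delta>0$ the function $\cosh\rho-\delta h$ would be strictly subharmonic and would attain a maximum. So there are points $b_k\in\pi(\Sigma_2)$ converging to an ideal point $\omega$.

Let $a\ne b$ be points of $\pi(\Sigma_2)$, joined by a path $\gamma\subset\pi(\Sigma_2)$. Two horocycles pass through $a$ and $b$. We claim that the intersection of the open horodisks they bound misses $\pi(\Sigma_1)$.

Suppose it contains $x\in\pi(\Sigma_1)$. Then $x\notin\gamma$, and $x$ lies strictly inside the lens bounded by two arcs from $a$ to $b$ of constant curvature slightly less than $1$. Closing $\gamma$ with one arc or the other gives two loops whose winding numbers about $x$ differ by one. So, for one of these arcs $c$, the component $U$ of $\h^2\setminus(\gamma\cup c)$ containing $x$ is bounded. The arc $c$ lies on a curve equidistant from a geodesic, and this curve does not contain $x$. Let $f$ be the signed distance to the geodesic, with the sign for which $f(x)>f|_c$.

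Maximize $f-\delta h$ on the closed set $(\overline U\times\re)\setminus M$. This set has no point over $\gamma$, and for small $\delta>0$ the maximum is not attained over $c$. So it is attained at a point $z$ over $U$. The ambient gradient of $f-\delta h$ has norm at least $1$. Hence $z\in\Sigma_1$, and the gradient at $z$ is a positive multiple of $N$. The Hessian of $f$ has eigenvalues $0,0,\tanh f$, so (\ref{laplace}) gives, for small $\delta$,
$$\Delta_{\Sigma_1}(f-\delta h)(z)\ge1-\max_{\overline U}|\tanh f|-\delta>0 .$$
This is impossible at a maximum, and the claim follows.

Now take $b=b_k$. Both horocycles through $a$ and $b_k$ converge to the horocycle through $a$ centered at $\omega$. So the open horodisk bounded by the latter misses $\pi(\Sigma_1)$, for every $a\in\pi(\Sigma_2)$. These horodisks therefore do not exhaust $\h^2$, and one horodisk centered at $\omega$ contains all their closures. \qed

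{\bf Proof of Theorem \ref{vertical}.} Suppose first that no generic line meets both surfaces. Then the generic lines meeting $\Sigma_2$ lie in $M$, and by density every vertical translate of $\Sigma_2$ lies in $\overline M$. If a translate touched $\Sigma_1$, they would share an open set by the Maximum Principle, and some generic line would meet both surfaces. Hence $\pi(\Sigma_2)\times\re\subset M$. By Lemma \ref{cylinder} and the Horocylinder Theorem, $\Sigma_2$ is a horocylinder, which we have excluded.

So, after a reflection $t\mapsto-t$ if necessary, $\mathcal G\neq\emptyset$. Put $\theta=|N_u-N_w|$. We have the identity (cf. \cite{CK})
$$\la\nabla w-\nabla u,X_w-X_u\ra=\tfrac12(W_u+W_w)\theta^2 .$$
The vectors
$$N_u-N_w-\tfrac12W_u\theta^2\,\partial_t\qquad\text{and}\qquad N_u-N_w+\tfrac12W_w\theta^2\,\partial_t$$
are tangent to the graphs of $u$ and $w$ respectively, and both project to $X_w-X_u$. Let $W=W_u$ if $i=1$ and $W=W_w$ if $i=2$, and let $|\nabla\varphi|$ be measured on $\Sigma_i$. Then the derivative of $\varphi$, as a function on $\mathcal G$, along $X_w-X_u$ is at most $|\nabla\varphi|(\theta+\frac12W\theta^2)$. Since $\varepsilon|\nabla\varphi|\le\frac12$, on $\{\eta>0\}$ we obtain
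$$\la\nabla\eta,X_w-X_u\ra\le\varepsilon|\nabla\varphi|\theta-\tfrac14W\theta^2\le\frac{2\varepsilon^2|\nabla\varphi|^2}{W}-\tfrac18W\theta^2 .$$
A point of $\Sigma_i$ is an endpoint of at most one gap, so Lemma \ref{flux} yields
$$\int_{\{\eta>0\}}W\theta^2\,dx\le16\,\varepsilon^2\int_{\Sigma_i}\nu^2|\nabla\varphi|^2 .$$
Take $\varphi=\varphi_j$ and let $j\to\infty$. By (i) and (iii), $\theta=0$ on the nonempty open set $\{w-u<d_0+\varepsilon\}$. Hence $w-u$ is locally constant there.

By analytic continuation and properness, each value $s$ of $w-u$ on this set satisfies $\Sigma_2=\Sigma_1+s$. The numbers $s$ with this property form a coset of a closed subgroup of $\re$. The subgroup is discrete, because $\Sigma_1$ is not a vertical cylinder. Hence
$$\Sigma_2=\Sigma_1+d_0 ,$$
and $d_0>0$ since the surfaces are disjoint. It follows that $\Sigma_1$ contains no vertical segment. Otherwise it would contain the whole line, and so would $\Sigma_2$.

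Finally, suppose that $\nu(p)=0$ for some $p\in\Sigma_1$. By (\ref{structure}) and the strong maximum principle, $\nu$ changes sign in every neighborhood of $p$. Write a piece of $\Sigma_1$ around $p$ as $y=g(s,t)$ over a rectangle of height less than $d_0$, where $(s,y)$ are analytic coordinates on $\h^2$. If all the functions $g(s,\cdot)$ were injective, they would be monotone in the same sense, and $\nu$ would not change sign. So one of them is not injective. Being analytic and nonconstant, it has a strict interior local extremum.

Thus an open set of vertical lines meet this piece twice. Take a generic one, meeting it at $p'$ and at a higher point $p''$. The point $p'+d_0\in\Sigma_2$ lies above $p''\in\Sigma_1$, at distance less than $d_0$. The segment between them contains a gap shorter than $d_0$, a contradiction. So $\nu$ never vanishes, and $\Sigma_1$ is an entire graph by the Multigraph Theorem. \qed

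\section{Stable Surfaces and Volume Growth}

The idea is that, on a stable surface, $\int\nu^2$ grows almost two orders more slowly than the area.

\medskip
{\bf Proof of Theorem \ref{stable}.} Let $a=\la Ae,e\ra$, where $e=\nabla t/|\nabla t|$, or any unit vector where $\nabla t=0$. Since $|A|^2\ge a^2+(1-a)^2$, we get from (\ref{structure})
$$P\ge2a^2-2a+\nu^2,\qquad|\nabla\nu|^2\ge(1-\nu^2)a^2,\qquad\la\nabla\nu,\nabla t\ra=-(1-\nu^2)a .$$
For a constant $b\in(0,1]$, put $F=\sqrt{b+\nu^2}$ and $\zeta=a/F-F$. The equation $\Delta\nu+P\nu=0$ gives
$$F(\Delta F+PF)=b\Big(P+\frac{|\nabla\nu|^2}{F^2}\Big)\ge b\Big(\frac{a^2}{F^2}-2a+\nu^2\Big)=b(\zeta^2-b).$$
Let $\varphi\ge0$ be Lipschitz with compact support. The stability inequality for $F\varphi$ reads $\int F(\Delta F+PF)\varphi^2\le\int F^2|\nabla\varphi|^2$. Hence
\begin{equation}\label{zeta}
\int\zeta^2\varphi^2\le\int\Big(b\varphi^2+|\nabla\varphi|^2+\frac{\nu^2}{b}|\nabla\varphi|^2\Big).
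\end{equation}

Fix $\beta\in(0,\frac12)$. Put $m=(b/F^2)^\beta$ and $k(\nu)=m\nu$. Then $k'=m(1-2\beta\nu^2/F^2)$, so $0\le k'\le m\le1$. Using $a=F^2+F\zeta$, we find
\begin{align*}
\diver(k\nabla t)&=m\nu^2-k'(1-\nu^2)(F^2+F\zeta)\\
&\ge m\nu^2-k'F^2-mF|\zeta|\\
&=2\beta mF^2-(1+2\beta)mb-mF|\zeta|\\
&\ge\beta mF^2-2b-\frac{\zeta^2}{4\beta}.
\end{align*}
On the other hand,
$$\int\varphi^2\diver(k\nabla t)\le2\int mF\varphi|\nabla\varphi|\le\frac\beta2\int mF^2\varphi^2+\frac2\beta\int|\nabla\varphi|^2 .$$
Combine these two inequalities with (\ref{zeta}) and with $mF^2\ge(b/2)^\beta\nu^2$. We obtain a constant $C\ge1$, depending only on $\beta$, such that
\begin{equation}\label{key}
b^\beta\int\nu^2\varphi^2\le C\int\Big(b\varphi^2+|\nabla\varphi|^2+\frac{\nu^2}{b}|\nabla\varphi|^2\Big).
\end{equation}

Let $r$ be the intrinsic distance to the given point, and take $\varphi=e^{-r/R}$. By the area bound, $\int\varphi^2=O(R^\kappa)$, and (\ref{key}) holds for $\varphi$ by approximation. For $R$ large, choose $b$ with $b^{1+\beta}=2C/R^2$. Since $|\nabla\varphi|\le\varphi/R$, the last term of (\ref{key}) is at most half of the left side. Also $R^{-2}\le b$. Therefore
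$$\int_{\{r<R\}}\nu^2\le4e^2C\,b^{1-\beta}\int\varphi^2=O\Big(R^{\,\kappa-2\frac{1-\beta}{1+\beta}}\Big).$$
As $\kappa<4$, this is $O(R^2)$ if $\beta$ is small. The logarithmic cutoffs $\varphi_j=\chi(\ln r/\ln j)$ then satisfy $\int\nu^2|\nabla\varphi_j|^2\to0$.

We conclude with a known Liouville argument \cite{BCN}; see also \cite{MPR,E}. The surface is noncompact, since $\Delta\cosh\rho>0$. By stability there is $v>0$ with $\Delta v+Pv=0$ \cite{FS}. The quotient $\psi=\nu/v$ satisfies $\diver(v^2\nabla\psi)=0$. Multiplying by $\psi\varphi_j^2$ and integrating gives
$$\int v^2|\nabla\psi|^2\varphi_j^2\le4\int\nu^2|\nabla\varphi_j|^2\longrightarrow0 .$$
So $\nu$ is a constant multiple of $v$. Either $\nu\equiv0$ and $\Sigma$ is a horocylinder, or the Multigraph Theorem applies. \qed

Next we place a stable surface between $\Sigma_1$ and $\Sigma_2$. This idea is from \cite{HM}; versions for nonzero mean curvature are in \cite{RR,M1}. We include a proof of the form we need.

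\begin{lemm}\label{between}
There is a closed set $E$ with $\Sigma_2\subset E\subset\overline M$ whose boundary is smooth, properly embedded and stable, with $H=\frac12$ for the inward normal. The boundary may be disconnected. The surface $\Sigma_2$ is either a component of $\partial E$ or disjoint from $\partial E$.
\end{lemm}

{\bf Proof.} Let $O$ be the complement of $\overline M$, and let $\Omega$ be the component of the complement of $\Sigma_2$ containing $\overline O$. Call a set $G$ of locally finite perimeter admissible if $O\subset G\subset\Omega$, and let
$$J(G)={\rm Per}(G)+\Vol(G),$$
computed in bounded open sets. Minimize $J$ in $B_{k+1}$ among the admissible sets equal to $O$ outside $B_k$. Replacing a minimizer by $O$ inside a fixed ball bounds its perimeter there, independently of $k$. By the usual compactness theorem for minimizers, a subsequence converges to an admissible $G$ which minimizes $J$ under compactly supported admissible changes.

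A local minimizer of $J$ without constraints has smooth boundary in dimension three (see \cite{Mo}), with $H=\frac12$ for the outward normal. This applies to $G$ away from $\Sigma_1\cup\Sigma_2$.

Let $U$ be a small ball about a point $z\in\Sigma_1\cup\Sigma_2$. Moving a sheet through $z$ by a transverse Killing field foliates $U$ by $H=\frac12$ surfaces. Their normal field $N$ has $\diver N=-1$.

If $z\in\Sigma_1$, the divergence theorem for this field on $O\setminus G'$ gives $J(G'\cup O)\le J(G')$, for every compactly supported change $G'$ of $G$ in $U$. So $G$ minimizes in $U$ without constraints. If moreover $z\in\partial G$, the Maximum Principle gives $\partial G=\Sigma_1$ near $z$.

Let now $z\in\Sigma_2$. Each sheet through $z$ cuts $U$ into two sides. Let $V$ be an intersection of sides, one for each sheet. The outward normal of a side extends to a unit field with divergence $\pm1\ge-1$. By the divergence theorem, intersecting a compactly supported change $G'$ of $G\cap V$ with each of these sides does not increase $J$. Neither does discarding the components of $V$ which are not in $\Omega$. Thus
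$$J(G'\cap V\cap\Omega)\le J(G').$$
The set $\Sigma_2$ is a cycle mod $2$ in a simply connected space. So $\Omega$ never lies on both sides of $\Sigma_2$ at a point with a single sheet. Hence $J(G)=\sum_VJ(G\cap V)$ in $U$, and it follows that each $G\cap V$ minimizes in $U$ without constraints. If $z\in\partial(G\cap V)$, the Maximum Principle shows that this boundary coincides near $z$ with every sheet through $z$. Then there is only one sheet, and $\partial G=\Sigma_2$ near $z$.

Thus $\partial G$ is smooth, and each $\Sigma_i$ is either a component of it or disjoint from it. Every component of $\partial G$ can be pushed admissibly, on compact sets, in at least one normal direction. So the stability inequality holds for $f\ge0$, and hence for all $f$. Take for $E$ the complement of the interior of $G$. \qed

{\bf Proof of Theorem \ref{main}.} Cases (a), (b) and (c) follow from Proposition \ref{examples} and Theorem \ref{vertical}.

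Assume (d), and take $E$ from Lemma \ref{between}. Complete stable $H=\frac12$ surfaces in $\h^2\times\re$ have $|A|$ bounded by a universal constant \cite{RST}. So the Collar Theorem gives
$${\rm Area}(\partial E\cap B_R)\le C\,\Vol(E\cap B_{R+1})\le C\,\Vol(M\cap B_{R+1})=O(R^\kappa).$$
By Theorem \ref{stable}, each component of $\partial E$ is an entire graph or a horocylinder. These surfaces satisfy (a) and (b) respectively.

If $\Sigma_2$ is not a component of $\partial E$, it lies in the interior of a component of $E$. It then lies in the mean convex side of any boundary component $S$ of that component, and we apply case (a) or (b) to the pair $S,\Sigma_2$. In either event, $\Sigma_2$ is an entire graph or a horocylinder. Now case (a) or (b) applies to the pair $\Sigma_1,\Sigma_2$. \qed

{\bf Proof of Corollary \ref{location}.} The set $Y=\{\rho>\lambda\ln(1+|t|)+C\}$ is connected and misses $\Sigma_1$. Suppose $Y\subset M$. Then $\rho-\delta\sqrt{1+t^2}$ attains a maximum on the complement of $M$, and for small $\delta>0$ it does so at a point with $\rho>0$. As in Lemma \ref{cylinder}, this point is on $\Sigma_1$, and the gradient there is a positive multiple of $N$, of norm at least $1$. Since $\rho$ is convex, (\ref{laplace}) shows that the Laplacian there is at least $1-\delta>0$, a contradiction.

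Hence $M\cap Y=\emptyset$, so $\Vol(M\cap B_R)=O(R^{\lambda+1})$ and (d) holds. Every horocylinder meets $Y$, so the corollary follows from Theorem \ref{main}. \qed

\end{document}
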